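\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the robust Hamiltonicity of Dirac graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Dirac graph is an $n$-vertex graph in which all degrees are at least
$n/2$. Krivelevich, Lee and Sudakov proved that such a graph
a.a.s.~remains Hamiltonian when its edges are kept independently with
probability $p\ge C\log n/n$. We give a short elementary proof which
treats all Dirac graphs at once, with no extremal cases. It combines
P\'osa's lemma with the count behind Dirac's theorem, and reduces the
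problem to a coupon collector estimate. We also give a shorter proof of
the companion result, that Maker wins the Hamiltonicity game on a Dirac
graph against bias $cn/\log n$.
\end{abstract}

\section{Introduction}

A cycle through all the vertices of a graph is called a \emph{Hamilton
cycle}, and a graph which has one is \emph{Hamiltonian}. Dirac
\cite{Dirac} showed that minimum degree at least $n/2$ forces a graph
on $n\ge3$ vertices to be Hamiltonian. Graphs meeting this condition
are known as \emph{Dirac graphs}. The bound is sharp, and yet it
guarantees far more than one cycle. For instance, Cuckler and Kahn
\cite{CuKa} found at least $n!/(2+o(1))^n$ Hamilton cycles in every
Dirac graph; see \cite{Sudakov} for a survey of such robustness
results. Here we give simpler proofs of two of them, both due to
Krivelevich, Lee and Sudakov \cite{KLS}.

\subsection{Random subgraph}

Write $G_p$ for the random subgraph of $G$ which retains each edge
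independently with probability $p$. An event holds \emph{asymptotically
almost surely} (a.a.s.) if its probability tends to $1$ as
$n\to\infty$. P\'osa \cite{Posa} proved that $(K_n)_p$ is
a.a.s.~Hamiltonian for $p\ge C\log n/n$, and isolated vertices show
that this is the right order of magnitude. The main theorem of
\cite{KLS} replaces $K_n$ by an arbitrary Dirac graph.

\begin{thm}\label{thm:random}
There is an absolute constant $C$ such that if $G$ is a Dirac graph on
$n$ vertices and $p\ge C\log n/n$, then $G_p$ is a.a.s.~Hamiltonian.
\end{thm}

The proof in \cite{KLS} divides Dirac graphs into three classes. One
class requires a delicate control of the order in which rotations break
a path, and another requires a bipartite version of the whole method.
Anastos and Chakraborti \cite{AnCh} obtained a second proof as part of
a result on families of graphs. It uses iterative absorption and the
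threshold theorem of Frankston, Kahn, Narayanan and Park \cite{FKNP},
and it also separates the extremal cases. For minimum degree
$(\frac12+\eps)n$, sharper results were proved by Johansson
\cite{Johansson} and by Alon and Krivelevich \cite{AlKr}.

Our argument is closest to that of \cite{AlKr}, which uses the
\emph{booster pairs} of Montgomery \cite{Montgomery}. There a sparse
expander supplies $\Omega(n^2)$ paths with different pairs of ends, and
a path is closed by adding two edges, as in the proof of Dirac's
theorem. With minimum degree $(\frac12+\eps)n$, each spanning path can
be closed in $\Omega(n)$ ways. With minimum degree $n/2$, only one way
is guaranteed.

Two observations overcome this. First, if $k$ edges of a Hamilton cycle
are still missing, then each path offers at least $k/2$ ways to make
progress. Second, the two edges to be added start at adjacent vertices
of a known graph of bounded degree, so we can sample them
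\emph{together}, from only $O(n^3)$ possibilities. One sample therefore
makes progress with probability $\Omega(k/n)$. This is the rate of the
coupon collector, and $O(n\log n)$ samples suffice. The complete proof
is in Sections \ref{sec:dirac}--\ref{sec:random}.

\subsection{Hamiltonicity game}

In the $(1:b)$ \emph{Hamiltonicity game} on $G$, two players take turns
claiming free edges of $G$. Maker takes one edge per turn and Breaker
takes $b$. Maker wins if her edges contain a Hamilton cycle. The game
goes back to Chv\'atal and Erd\H{o}s \cite{ChEr}, and Krivelevich
\cite{Krivelevich} showed that on $K_n$ the winner changes at
$b=(1+o(1))n/\log n$. The second result of \cite{KLS} is the following.

\begin{thm}\label{thm:game}
There is an absolute constant $c>0$ such that if $n$ is large and
$b\le cn/\log n$, then Maker wins the $(1:b)$ Hamiltonicity game on
every Dirac graph on $n$ vertices.
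\end{thm}

We prove this in Section \ref{sec:game}, which is not needed for
Theorem \ref{thm:random}. For the game we do keep the three classes of
\cite{KLS}, but a single bounded degree expander serves for all of
them.

\bigskip

\noindent\textbf{Notation.} All graphs have the same vertex set $V$ of
size $n$ and are identified with their edge sets. We assume that $n$ is
large, and logarithms are natural. A \emph{tour} is a Hamilton cycle of
the complete graph on $V$. A \emph{path} always means a Hamilton path
of the complete graph, written as an ordering $(v_1,\dots,v_n)$ of $V$.
For a given path, $X^+$ and $X^-$ are the sets of successors and of
predecessors of the vertices in $X$. The \emph{gaps} of a tour or path
with respect to a graph $H$ are its edges outside $H$. We write $k(H)$
for the least number of gaps of a tour. Thus $k(H)\le n$, adding edges
never increases $k(H)$, and $H$ is Hamiltonian exactly when $k(H)=0$.

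\section{Dirac graphs}\label{sec:dirac}

The proof of Theorem \ref{thm:random} needs the exact bound $n/2$ only
in the next lemma. It is a counting form of the classical exchange
argument of Dirac and Ore \cite{Dirac,Ore}; see \cite{BoCh,Palmer} for
its use with path covers and with gaps.

\begin{lem}\label{lem:exchange}
Let $G$ be a Dirac graph, and let $P$ be a path from $x$ to $y$ with
exactly $k-1$ gaps with respect to a graph $H$. Then at least $k/2$
ordered pairs $(u,v)$ with $uv\in P$ satisfy
\[ k\big(H\cup(\{ux,vy\}\cap G)\big)\le k-1. \]
\end{lem}

\begin{proof}
Let $P=(v_1,\dots,v_n)$, and note that $n-k$ of its edges lie in $H$.
For $1\le i<n$ put
\[ g_i=\mathbf 1[v_{i+1}x\in G]+\mathbf 1[v_iy\in G]
       -\mathbf 1[v_iv_{i+1}\in H]. \]
Deleting $v_iv_{i+1}$ from $P$ and then adding $v_{i+1}x$ and $v_iy$
gives a tour. At least $n-k+g_i$ of its edges lie in
$H\cup(\{v_{i+1}x,v_iy\}\cap G)$, so $(u,v)=(v_{i+1},v_i)$ is as
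required whenever $g_i\ge1$. Now
\[ \sum_{i=1}^{n-1}g_i=\deg_G(x)+\deg_G(y)-(n-k)\ge k. \]
Since $g_i\le2$ for all $i$, at least $k/2$ terms are positive.
\end{proof}

\section{Rotations and expanders}\label{sec:rotation}

Both lemmas of this section are standard, and we include their short
proofs. The \emph{rotation} of a path $(v_1,\dots,v_n)$ with
\emph{pivot} $v_{i+1}$, where $1\le i<n$, is the path
$(v_i,\dots,v_1,v_{i+1},\dots,v_n)$. It deletes the edge $v_iv_{i+1}$
and adds the edge $v_1v_{i+1}$.

\begin{defn}
A loopless digraph $D$ on $V$ is an \emph{$\eps$-expander} if for every
set $S$ with $1\le|S|\le\eps n$, the arcs with tail in $S$ have more
than $3|S|$ distinct heads. When we take unions with graphs or speak of
degrees, $D$ stands for its underlying graph.
\end{defn}

\begin{lem}[P\'osa \cite{Posa}]\label{lem:posa}
Let $D$ be an $\eps$-expander and $P$ a path. For at least $\eps^2n^2$
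ordered pairs $(x,y)$ there is a path $P_{xy}\subseteq P\cup D$ from
$x$ to $y$. Moreover, every edge of $P\setminus P_{xy}$ contains the
head of an arc of $D$.
\end{lem}

\begin{proof}
Consider all paths obtained from $P$ by zero or more rotations, where
each pivot is an out-neighbor in $D$ of the current first vertex. Let
$S$ be the set of their first vertices. Take such a path $Q$, starting
at $x$, and an arc $x\to w$. We claim that $w\in S\cup S^-\cup S^+$,
where the signs refer to $P$.

If some edge of $P$ at $w$ is missing from $Q$, then the rotation which
deleted it put one of its two vertices in $S$. Otherwise, either $w$ is
the first vertex of $P$ and lies in $S$, or $w$ has the same neighbors
on $Q$ as on $P$, and rotating $Q$ with pivot $w$ puts one of them in
$S$. This proves the claim.

The arcs with tail in $S$ thus have at most $3|S|$ heads, so
$|S|>\eps n$. For each $x\in S$, take one of the paths starting at $x$
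and apply the same argument to its other end. The last assertion holds
because every deleted edge contains a pivot.
\end{proof}

\begin{lem}\label{lem:expander}
For every $0<\gamma<1$ there is $\eps>0$ with the following property.
Suppose that a loopless digraph $D$ is built one arc at a time, with
repetitions allowed, until each vertex has been a tail exactly five
times. Suppose also that, given the past and the tail, each head is
uniform on a set of at least $\gamma n$ vertices. Then $D$ is a.a.s.~an
$\eps$-expander.
\end{lem}

\begin{proof}
Let $\eps=(\gamma/3)^5/(2e^4)$. If $|S|=s$ and $|U|=3s$, then the $5s$
arcs with tail in $S$ all end in $U$ with probability at most
$(3s/(\gamma n))^{5s}$. So $D$ fails to be an $\eps$-expander with
probability at most
\[ \sum_{1\le s\le\eps n}\binom ns\binom n{3s}
   \Big(\frac{3s}{\gamma n}\Big)^{5s}
   \le\sum_{1\le s\le\eps n}\Big(\frac{s}{2\eps n}\Big)^s
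   \le\frac1{\eps n}\sum_{s\ge1}s2^{-s}=o(1). \qedhere \]
\end{proof}

\section{Random subgraphs of Dirac graphs}\label{sec:random}

\begin{proof}[Proof of Theorem \ref{thm:random}]
In the spirit of Angluin and Valiant \cite{AnVa}, give each vertex an
infinite \emph{list} of uniformly random elements of $V$, with all
entries independent. We read each list in order and never read an entry
twice, so each new entry is uniform and independent of the past. We
first find a Hamilton cycle while reading $O(\log n)$ entries of each
list, and then compare the lists with $G_p$.

\medskip
\noindent\textbf{Step 1}: \emph{An expander of bounded degree.}
\medskip

Each vertex $v$ in turn makes five searches. In a search, it reads its
list until it finds a $G$-neighbor $w$ which has so far been a head
fewer than $20$ times, and it adds the arc $v\to w$ to $D$. At most
$5n/20=n/4$ vertices ever reach this limit, so each head is uniform on
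a set of at least $n/4$ vertices. The resulting $D\subseteq G$ has
maximum degree at most $25$. By Lemma \ref{lem:expander} it is
a.a.s.~an $\eps$-expander, for an absolute constant $\eps>0$.

A search reads more than $\lceil8\log n\rceil$ entries with probability
at most $(3/4)^{8\log n}\le n^{-2}$. So a.a.s.~this step reads
$O(\log n)$ entries of each list. Fix an outcome of Step 1 with both of
these properties.

\medskip
\noindent\textbf{Step 2}: \emph{Closing the gaps.}
\medskip

Start with $H=D$, and repeat the following trial
$m=\lceil108\eps^{-2}n\log n\rceil$ times.
\begin{quote}
Take a tour $T$ with $k(H)$ gaps. Choose an ordered pair $(u,v)$ with
$uv\in T\cup D$ uniformly at random. Read the next entry $x$ of the
list of $u$ and the next entry $y$ of the list of $v$. Add
$\{ux,vy\}\cap G$ to $H$.
\end{quote}
All degrees in $T\cup D$ lie between $2$ and $27$. Hence, given the
past, the quadruple $(u,v,x,y)$ is uniform on a set of size at most
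$27n^3$.

Suppose that $k=k(H)\ge1$ at the start of a trial. Delete a gap from
$T$ and apply Lemma \ref{lem:posa}, obtaining at least $\eps^2n^2$
paths $P_{xy}\subseteq T\cup D$. Each has at most $k-1$ gaps because
$D\subseteq H$, and at least $k-1$ because adding $xy$ makes it a tour.
By Lemma \ref{lem:exchange}, each of these pairs $(x,y)$ extends to at
least $k/2$ quadruples $(u,v,x,y)$ which decrease $k(H)$. So the trial
decreases $k(H)$ with probability at least
\[ \frac{\eps^2n^2\cdot k/2}{27n^3}=\frac{\eps^2}{54n}\,k. \]
Consequently, after the last trial,
\[ \mathbb E\,k(H)\le n\Big(1-\frac{\eps^2}{54n}\Big)^m\le\frac1n, \]
and $H$ is a.a.s.~Hamiltonian.

Whatever the past, a trial reads the list of a given vertex $w$ with
probability at most $54/(2n)$. The number $r_w$ of trials which do so
therefore satisfies $\mathbb E\,2^{r_w}\le(1+27/n)^m=n^{O(1)}$. By
Markov's inequality and the union bound, there is an absolute constant
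$L\ge8$ such that a.a.s.~Steps 1 and 2 together read at most $L\log n$
entries of each list.

\medskip
\noindent\textbf{Step 3}: \emph{Comparison with $G_p$.}
\medskip

Let $C=4L$ and $\lambda=pn/2\ge2L\log n$. Mark an initial segment of
each list, the lengths being independent Poisson variables of mean
$\lambda$. Let $G'$ consist of those edges $vw\in G$ for which $w$ is a
marked entry of the list of $v$, or vice versa. Over all ordered pairs
$(v,w)$, the numbers of marked occurrences of $w$ in the list of $v$
are independent Poisson variables of mean $\lambda/n=p/2$. So $G'$ is
distributed as $G_q$, where $q=1-e^{-p}\le p$.

By the Chernoff bound, a marked segment is shorter than $\lambda/2$
with probability at most $e^{-\lambda/8}\le n^{-2}$. Thus a.a.s.~every
entry that we read is marked, in which case $H\subseteq G'$. Hence
$G_q$ is a.a.s.~Hamiltonian, and by monotonicity so is $G_p$.
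\end{proof}

\section{Hamiltonicity game on Dirac graphs}\label{sec:game}

We prove Theorem \ref{thm:game} with $c=10^{-4}$, even when Breaker
moves first. If this fails, then there is a sequence of Dirac graphs
$G$ with $n\to\infty$, and of biases $1\le b\le cn/\log n$, for which
Breaker has a deterministic winning strategy. Fix these strategies. It
is enough to find, for some member of the sequence, one play against
the fixed strategy which Maker wins. Asymptotic notation refers to this
sequence, and we pass to subsequences freely.

\subsection{Three cases}

For a path $P$, let $f_j(P)$ count the sequences of $j$ rotations of
$P$, each adding an edge of $G$, after which the two ends are adjacent
in $G$. The classification below, and the idea of reaching one endpoint
by both one and two rotations, are adapted from \cite[Sections 2 and
3.1]{KLS}. The saving comes from rotating in $G$ itself rather than in
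a sparse subgraph.

\begin{lem}\label{lem:cases}
Along a subsequence, either
\begin{enumerate}[(i)]
\item there is a constant $\eta>0$ such that every path $P$ has
$f_j(P)\ge\eta n^j$ for some $j\in\{1,2,3\}$,
\end{enumerate}
or there are a partition $V=A\cup B$ with $0\le t:=|A|-|B|=o(n)$ and a
graph $K$, such that $|K\setminus G|=o(n^2)$, the graph $G\cap K$ has
minimum degree at least $n/60$, and
\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item $K$ is the union of the cliques on $A$ and on $B$, or
\item $K$ is the complete bipartite graph between $A$ and $B$, and
either $t\le1$ or $G[A]$ has maximum degree at most $n/50$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $N(v)$ for the neighborhood of $v$ in $G$, let
$e(X,Y)=\sum_{v\in X}|N(v)\cap Y|$, and write $X\approx Y$ if
$|X\triangle Y|=o(n)$. If (i) holds along no subsequence, then there
are a path $P$ and $\delta=o(1)$, with $\delta n\to\infty$, such that
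$f_j(P)\le\delta^3n^j$ for $j=1,2,3$. Let $y$ be the last vertex of
$P$, and let $X=V\setminus(N(y)\cup\{y\})$. The sets $X^+$ and $X^-$
refer to $P$.

For a path $Q$ ending at $y$ and a vertex $a\ne y$, let $Q[a]$ be the
rotation of $Q$ which starts at $a$. Let $Z(Q)$ be the set of $a$ for
which this rotation adds an edge of $G$. The successors of $Z(Q)$ on
$Q$ are exactly the $G$-neighbors of the first vertex of $Q$. Hence
$|Z(Q)|\ge n/2>|X|$, and
\[ f_1(Q)=|Z(Q)\setminus X|\ge|X\setminus Z(Q)|,\qquad
   f_{j+1}(Q)=\sum_{a\in Z(Q)}f_j(Q[a]). \]
Call $Q$ \emph{tight} if $f_1(Q)\le\delta n$; then $Z(Q)\approx X$. As
$P$ is tight, $|X|=n/2-o(n)$. Call $a\in X$ \emph{good} if $P[a]$ is
tight and $f_2(P[a])\le\delta^2n^2$. By the displayed relations, all
but at most $3\delta n$ vertices of $X$ are good. Likewise, if $a$ is
good, then $P[a][a']$ is tight for all but at most $2\delta n$ vertices
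$a'\in X$.

Choose a good $a$ which is followed on $P$ by between $6\delta n$ and
$10\delta n$ vertices of $X$. Among these choose a good $a'$ for which
$P[a][a']$ is tight. The segment of $P$ up to $a$ contains all but
$o(n)$ vertices of $X$. It is traversed backwards by $P[a']$ and
forwards by $P[a][a']$. Both paths are tight and start at $a'$, so
\[ X^-\approx N(a')\approx X^+. \]
For each good $z$, tightness of $P[z]$ shows that at most $\delta n+1$
vertices of $N(z)$ lie outside $X^-\cup X^+$. Therefore
$Y=V\setminus X^+$ satisfies $e(X,Y)=o(n^2)$.

Let $w=|X\cap Y|$. Since $|X|+|Y|=n$, every vertex has at least $n/2-w$
neighbors in $X\cup Y$. Summing over $X\cap Y$ gives
$w(n/2-w)\le2e(X,Y)=o(n^2)$. So along a subsequence either
$Y\approx V\setminus X$ or $Y\approx X$. Take the partition
$(X,V\setminus X)$. Let $K$ be the union of the two cliques in the
first case, and the complete bipartite graph in the second. In both
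cases $e(X,Y)=o(n^2)$ and the degree condition give
$|K\setminus G|=o(n^2)$.

Only $o(n)$ vertices have degree below $n/4$ in $G\cap K$. Move all of
them to the opposite side and update $K$. Now $G\cap K$ has minimum
degree at least $n/4-o(n)$. Name the sides so that $|A|\ge|B|$. In the
bipartite case, as long as $t\ge2$ and some vertex of $A$ has more than
$n/50$ neighbors in $A$, move it to $B$. This happens $o(n)$ times, so
the minimum degree of $G\cap K$ remains at least $n/50-o(n)$.
\end{proof}

\subsection{Maker's strategy}

\begin{proof}[Proof of Theorem \ref{thm:game}]
Apply Lemma \ref{lem:cases}, and in case (i) let $K=K_n$.

\medskip
\noindent\textbf{Step 1}: \emph{Special edges.}
\medskip

As in \cite{KLS}, Maker claims a matching $F$ of edges outside $K$. In
case (i), $F$ is empty.

In case (ii), $F$ consists of two \emph{cross edges}, that is, edges of
$G$ between $A$ and $B$. She claims them in her first two moves, while
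Breaker has only $o(n)$ edges. Every vertex of $B$ lies on a cross
edge, and on at least two if $t>0$. Let $uv$ be a free cross edge. If
at least $n/4$ cross edges are disjoint from $uv$, she claims $uv$ and
then one of them. Otherwise $t=0$, so every vertex lies on a cross
edge, and hence each of $u,v$ lies on at least $n/4-1$ of them. She
then claims one cross edge at $u$ and one at $v$, both different from
$uv$.

In case (iii), $F$ consists of $t$ edges of $G[A]$. In each of the
moves $1,3,\dots,2t-1$ she claims an edge of $G[A]$ disjoint from all
her earlier edges, including those of Step 2. Such an edge exists.
Indeed, $G[A]$ has minimum degree at least $n/2-|B|=t/2$, and so has at
least $tn/8$ edges. Her earlier edges cover at most $4(t-1)$ vertices,
which meet at most $4tn/50$ edges of $G[A]$, and Breaker has at most
$2tb=o(tn)$ edges.

\medskip
\noindent\textbf{Step 2}: \emph{An expander of bounded degree.}
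\medskip

In the moves not used by Step 1, Maker builds a random expander $D$.
This follows \cite{Krivelevich}, which builds on \cite{GeSz}. Let
$d(v)$ be the current degree of $v$ in Breaker's graph. Maker
repeatedly selects a vertex $v$ with the largest $d(v)$ among those not
yet selected, and spends the next five of these moves on it. Each time
she claims a free edge $vw\in G\cap K$ and adds $v\to w$ to $D$. She
chooses this edge uniformly, subject to $w$ not being covered by the
current $F$ and having been a head fewer than $1000$ times.

We bound $d(v)$ by the usual potential argument for the box game of
\cite{ChEr}. Before the first selection, and between consecutive
selections, Breaker has at most ten turns. In such a period the degrees
$d(v)$ grow by amounts $a_v$ with $\sum_v a_v\le M:=20b$. Let $\Phi$ be
the sum of $e^{d(v)/M}$ over the unselected vertices, so that initially
$\Phi=n$. If the vertex selected at the end of the period has degree
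$d^*$, then during the period $\Phi$ grew by at most
\[ \sum_v e^{d^*/M}\big(1-e^{-a_v/M}\big)\le e^{d^*/M}, \]
which is the term that the selection removes. Thus $\Phi\le n$ after
each selection. It follows that $d(v)\le M(\log n+2)\le n/400$
throughout the five moves spent on $v$.

Maker therefore always has at least $n/60-n/400-n/200-o(n)\ge n/200$
choices for $w$, and Lemma \ref{lem:expander} applies. So in some play,
after at most $6n$ moves, she owns $F$ and an $\eps$-expander
$D\subseteq K$ of maximum degree at most $1005$. By the rules of the
two steps, no head of $D$ is covered by $F$.

\medskip
\noindent\textbf{Step 3}: \emph{Closing the gaps.}
\medskip

Call a tour $T$ \emph{proper} if $F\subseteq T\subseteq K\cup F$.
Proper tours exist in all three cases. Suppose that a proper tour $T$
has $k\ge1$ gaps with respect to Maker's graph, and that she has made
at most $10n$ moves, so that Breaker has $o(n^2)$ edges. We show that
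within four moves she can obtain a proper tour with fewer gaps. Doing
this at most $n$ times wins the game.

Delete a gap from $T$ and apply Lemma \ref{lem:posa}. We obtain at
least $\eps^2n^2$ paths $P_{xy}\subseteq T\cup D$, each containing $F$
and having at most $k-1$ gaps.

In cases (ii) and (iii), all these pairs $xy$ belong to $K$. Indeed, in
case (ii) the path crosses between $A$ and $B$ exactly twice. In case
(iii), contracting $F$ gives a path alternating between two sides of
equal size. Only $o(n^2)$ pairs of $K$ lie outside $G$ or belong to
Breaker, so Maker can claim one of the pairs $xy$, or owns one already.
Then $P_{xy}+xy$ is the required tour.

In case (i) every tour is proper. Fix $j\le3$ such that
$f_j(P_{xy})\ge\eta n^j$ for at least a third of the pairs $(x,y)$.
Record each sequence of rotations counted by $f_j(P_{xy})$ as a tuple
\[ (v_0,u_1,v_1,\dots,u_j,v_j,u_{j+1}), \]
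where $v_0=x$, $u_{j+1}=y$, and the $i$th rotation has pivot $u_i$ and
new first vertex $v_i$. The pairs $e_i=v_{i-1}u_i$, for
$1\le i\le j+1$, are edges of $G$. If Maker owns all of them, then she
has a tour with at most $k-1$ gaps. For each $(x,y)$, discard the
$O(n^{j-1})$ tuples in which some pivot repeats an earlier entry. In
the others, each deleted edge $u_iv_i$ belongs to
$P_{xy}\subseteq T\cup D$. Call these remaining $\Omega(n^{j+2})$
tuples \emph{useful}.

Choose $v_0$ and $u_{j+1}$ uniformly from $V$, and each $(u_i,v_i)$
uniformly from the $\Theta(n)$ ordered adjacent pairs of $T\cup D$, all
independently. The resulting tuple is useful with probability
$\Omega(1)$. Let Maker try to claim $e_1,\dots,e_{j+1}$ in order,
skipping edges that she owns and stopping if a pair is unavailable.
Since $T\cup D$ has bounded degree, each entry of the tuple takes any
given value with probability $O(1/n)$. Also, $u_i$ is independent of
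$v_{i-1}$ and of the play before $e_i$ is tried. So $e_i$ is one of the
$o(n^2)$ edges which Breaker held before the attempt with probability
$o(1)$. It is one of the at most $3b$ edges which he has claimed since
with probability $O(b/n)=o(1)$. Hence some useful tuple is not blocked
by Breaker, and Maker plays that one.
\end{proof}

\section{Concluding remarks}

The proof of Theorem \ref{thm:random} also works under Ore's condition.
Suppose that $G$ has minimum degree at least $\gamma n$, and that
$\deg_G(x)+\deg_G(y)\ge n$ for all distinct non-adjacent $x,y$. In Step
1, replace $20$ by $\lceil10/\gamma\rceil$. In Step 2, if at least half
of the pairs given by Lemma \ref{lem:posa} are non-adjacent in $G$,
then the proof of Lemma \ref{lem:exchange} applies to them. Otherwise
$\Omega_\gamma(n^2)$ single edges of $G$ decrease $k(H)$, and a trial
adds one of them with probability $\Omega_\gamma(1)$. Thus $G_p$ is
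a.a.s.~Hamiltonian for $p\ge C(\gamma)\log n/n$.

It would be interesting to remove the case distinction from the game as
well. The trials of Section \ref{sec:random} cannot do this by
themselves. If $G$ consists of two cliques joined by a perfect
matching, then Breaker can take the whole matching in $O(\log n)$
turns, so Maker has to recognize these edges at the start.

\begin{thebibliography}{99}

\bibitem{AlKr} Y.~Alon and M.~Krivelevich, Hitting time of edge
disjoint Hamilton cycles in random subgraph processes on dense base
graphs, \emph{SIAM J. Discrete Math.} 36 (2022), 728--754.

\bibitem{AnCh} M.~Anastos and D.~Chakraborti, Robust Hamiltonicity in
families of Dirac graphs, arXiv:2309.12607.

\bibitem{AnVa} D.~Angluin and L.~G.~Valiant, Fast probabilistic
algorithms for Hamiltonian circuits and matchings, \emph{J. Comput.
System Sci.} 18 (1979), 155--193.

\bibitem{BoCh} J.~A.~Bondy and V.~Chv\'atal, A method in graph theory,
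\emph{Discrete Math.} 15 (1976), 111--135.

\bibitem{ChEr} V.~Chv\'atal and P.~Erd\H{o}s, Biased positional games,
\emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{CuKa} B.~Cuckler and J.~Kahn, Hamiltonian cycles in Dirac
graphs, \emph{Combinatorica} 29 (2009), 299--326.

\bibitem{Dirac} G.~A.~Dirac, Some theorems on abstract graphs,
\emph{Proc. London Math. Soc.} (3) 2 (1952), 69--81.

\bibitem{FKNP} K.~Frankston, J.~Kahn, B.~Narayanan and J.~Park,
Thresholds versus fractional expectation-thresholds, \emph{Ann. of
Math.} 194 (2021), 475--495.

\bibitem{GeSz} H.~Gebauer and T.~Szab\'o, Asymptotic random graph
intuition for the biased connectivity game, \emph{Random Structures
Algorithms} 35 (2009), 431--443.

\bibitem{Johansson} T.~Johansson, On Hamilton cycles in
Erd\H{o}s--R\'enyi subgraphs of large graphs, \emph{Random Structures
Algorithms} 57 (2020), 132--149.

\bibitem{Krivelevich} M.~Krivelevich, The critical bias for the
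Hamiltonicity game is $(1+o(1))n/\ln n$, \emph{J. Amer. Math. Soc.} 24
(2011), 125--131.

\bibitem{KLS} M.~Krivelevich, C.~Lee and B.~Sudakov, Robust
Hamiltonicity of Dirac graphs, \emph{Trans. Amer. Math. Soc.} 366
(2014), 3095--3130.

\bibitem{Montgomery} R.~Montgomery, Hamiltonicity in random graphs is
born resilient, \emph{J. Combin. Theory Ser. B} 139 (2019), 316--341.

\bibitem{Ore} O.~Ore, Note on Hamilton circuits, \emph{Amer. Math.
Monthly} 67 (1960), 55.

\bibitem{Palmer} E.~M.~Palmer, The hidden algorithm of Ore's theorem on
Hamiltonian cycles, \emph{Comput. Math. Appl.} 34 (1997), 113--119.

\bibitem{Posa} L.~P\'osa, Hamiltonian circuits in random graphs,
\emph{Discrete Math.} 14 (1976), 359--364.

\bibitem{Sudakov} B.~Sudakov, Robustness of graph properties, in
\emph{Surveys in Combinatorics 2017}, Cambridge University Press, 2017,
372--408.

\end{thebibliography}

\end{document}
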